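\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\renewcommand{\thesection}{\S\,\arabic{section}}

\title{A short proof of the perturbation theorem for $l^1$-copies
in preduals of von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Pfitzner proved that a bounded sequence spanning $l^1$ almost isometrically
in the predual of a von Neumann algebra has a subsequence which is
asymptotically close to an orthogonal sequence. He deduced a Banach space
characterization of convergence in measure with respect to a finite trace.
We derive both results from one short gliding hump lemma. The proof needs no
ultraproducts and no finite-dimensional perturbation theorem.
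\end{abstract}

\section{Introduction, main results}

Disjointly supported nonzero functions in $L^1(\mu)$, $\mu$ finite, have a
measure theoretic property and a geometric one: they tend to $0$ in measure,
and they span $l^1$ isometrically. By the work of Kadec and Pe\l czy\'nski
\cite{KP}, either property essentially characterizes disjointness among
normalized sequences, provided one allows subsequences and small
perturbations. The purpose of this note is to give a short proof of the
noncommutative version, which is due to Pfitzner \cite[Th.~1]{Pf}. The
terminology is explained in \S\,2.

\begin{theorem}\label{measure}
Let $\tau$ be a finite faithful normal trace on a von Neumann algebra $\cN$.
For a sequence $(x_n)$ in $L^1(\cN,\tau)$ consider the following conditions.
\begin{itemize}
\item[\rm(i)] $(x_n)$ tends to $0$ in measure.
\item[\rm(ii)] Every subsequence has a further subsequence $(x_{n_l})$ such
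that $\norm{x_{n_l}-y_l}_1\to0$ for some pairwise orthogonal
$y_l\in L^1(\cN,\tau)$.
\item[\rm(iii)] Every subsequence has a further subsequence which is norm null
or spans $l^1$ almost isometrically.
\item[\rm(iv)] Every subsequence has a further subsequence which is norm null
or spans $l^1$ asymptotically.
\end{itemize}
Then {\rm(i)}$\Leftrightarrow${\rm(ii)}$\Rightarrow${\rm(iii)}$\Leftrightarrow${\rm(iv)}.
If $(x_n)$ is bounded, all four conditions are equivalent. Without
boundedness, {\rm(iii)} implies neither {\rm(i)} nor {\rm(ii)} in general.
\end{theorem}

The implication (i)$\Rightarrow$(ii) goes back to Sukochev
\cite[Prop.~2.2]{Suk}, and (iii)$\Rightarrow$(iv) to \cite{Pf2}. The main
difficulty is (iii)$\Rightarrow$(ii). It is settled by the next theorem
\cite[Th.~2]{Pf}, in which there is no trace.

\begin{theorem}\label{pert}
Let $\cN$ be any von Neumann algebra and let $(\phi_n)$ span $l^1$ almost
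isometrically in $\cN_*$. Then there are indices $n_1<n_2<\cdots$ and pairwise
orthogonal projections $p_l\in\cN$ such that
\[
\norm{\phi_{n_l}-p_l\phi_{n_l}p_l}\,/\,\norm{\phi_{n_l}}\to0 .
\]
In particular, if $(\phi_n)$ is bounded, the pairwise orthogonal functionals
$\tilde\phi_l=p_l\phi_{n_l}p_l$ satisfy $\norm{\phi_{n_l}-\tilde\phi_l}\to0$.
\end{theorem}

The proof in \cite{Pf} starts from a perturbation theorem for finitely many
functionals, obtained with open projections and ultraproducts. An induction
follows in which all functionals already constructed are corrected again at
every step. The extension to JBW$^*$-triples in \cite{PP} also passes through a
finite-dimensional theorem and ultraproducts. One can alternatively reach
Theorem~\ref{pert} through Randrianantoanina's subsequence splitting lemma
\cite{Ran}, or through the disjointness criterion of Raynaud and Xu
\cite[Th.~2.7, Rem.~2.8]{RX}; both already use the same projections on the left
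and on the right. The former rests on a long extremal construction. The latter
rests on identifying an ultrapower of $\cN_*$ with a von Neumann predual and
lifting projections from its dual.

We use none of these results. Instead we choose each $p_l$ so that, along an
ultrafilter, it carries no part of $\phi_n$ in the limit. Then the choice of
$p_l$ costs nothing at later steps, and no correction is ever needed
(Lemma~\ref{hump}). Such projections are abundant for two known reasons: the
weak$^*$ accumulation points of the normalized sequence are singular of norm
one \cite{Pf2}, and a singular functional vanishes on many projections
\cite{Tak59}. We prove both facts in a few lines. Singular parts of
accumulation points have served in gliding hump arguments before, see for
example \cite[Lem.~2.1]{Ueda}, which follows Chaumat. What is contributed here
is Lemma~\ref{hump} and the observation that it yields both
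Theorem~\ref{pert} and (i)$\Rightarrow$(ii).

After fixing notation in \S\,2 we prove three lemmas in \S\,3, then
Theorem~\ref{pert} in \S\,4 and Theorem~\ref{measure} in \S\,5. In \S\,6, which
is not needed for the proofs, two examples limit possible improvements of
Theorem~\ref{pert}. The separate result \cite[Prop.~3]{Pf} on duals of
C$^*$-algebras is neither used nor reproved.

\section{Notation, definitions}

Scalars are complex. Let $(x_n)$ be a sequence of nonzero vectors in a Banach
space. It \emph{spans $l^1$ almost isometrically} if there are
$\delta_m\in[0,1[$ with $\delta_m\to0$ such that
\[
\Bigl\|\sum_{n\ge m}\alpha_n\frac{x_n}{\norm{x_n}}\Bigr\|
\ge(1-\delta_m)\sum_{n\ge m}|\alpha_n|
\]
for all $m$ and all $(\alpha_n)\in l^1$. It \emph{spans $l^1$ asymptotically}
if there are $\delta_n\in[0,1[$ with $\delta_n\to0$ such that
$\norm{\sum\alpha_nx_n/\norm{x_n}}\ge\sum(1-\delta_n)|\alpha_n|$ for all
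$(\alpha_n)\in l^1$. The second property implies the first.

Let $\cN$ be a von Neumann algebra with dual $\cN^*$ and predual $\cN_*$. We
write $p^\perp=1-p$ for a projection $p$, and $(a\phi b)(x)=\phi(bxa)$ for
$\phi\in\cN^*$ and $a,b,x\in\cN$. Two normal functionals are \emph{orthogonal}
if their left supports are orthogonal and so are their right supports. The
norm is additive on pairwise orthogonal functionals.

We use the decomposition into normal and singular parts \cite[III.2.14]{Tak}:
\[
\cN^*=\cN_*\oplus\cN_s,\qquad
\norm{\psi+\sigma}=\norm\psi+\norm\sigma\quad(\psi\in\cN_*,\ \sigma\in\cN_s).
\]
It is induced by a central projection of $\cN^{**}$, so each summand is spanned
by its positive elements and is invariant under $\phi\mapsto a\phi b$.
For a positive functional $\omega$ and a projection $p$, the Cauchy--Schwarz
inequality gives
\begin{equation}\label{cs}
\norm{p\omega}^2\le\norm\omega\,\omega(p),\qquad
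\norm{\omega p}^2\le\norm\omega\,\omega(p).
\end{equation}
Hence, if $\phi$ is normal and a net of projections $q_i$ increases to $e$, then
\begin{equation}\label{cont}
\norm{e\phi e-q_i\phi q_i}\le\norm{(e-q_i)\phi}+\norm{\phi(e-q_i)}\to0 .
\end{equation}

If $\tau$ is a finite faithful normal trace, we identify $L^1(\cN,\tau)$ with
$\cN_*$ by $x\mapsto\tau(x\,\cdot)$. This isometry respects multiplication by
$\cN$ on both sides \cite[V.2.18]{Tak}. The two supports of an element of $L^1$
have the same trace, by polar decomposition, and
$\tau(\bigvee p_n)\le\sum\tau(p_n)$ for projections $p_n$, by
\cite[V.1.6]{Tak} and normality. A sequence $(x_n)$ tends to $0$ \emph{in
measure} if $\tau(\chi_{]\eps,\infty[}(|x_n|))\to0$ for every $\eps>0$. This is
convergence in a vector space topology coarser than the norm topology
\cite{Nel}.

Throughout, $\cU$ is a fixed free ultrafilter on $\mathbb N$.

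\section{Some auxiliary results}

The first lemma is noted at the end of the proof of \cite[Lem.~1]{Pf2}, where
it comes from a quantitative form of Li's criterion for L-embedded subspaces
\cite[IV.1.2]{HWW}. Here is a direct argument in the spirit of that criterion.

\begin{lemma}\label{singular}
If a normalized sequence $(\phi_n)$ spans $l^1$ almost isometrically in
$\cN_*$, then its weak$^*$ limit $\Phi\in\cN^*$ along $\cU$ is singular and has
norm one.
\end{lemma}

\begin{proof}
Write $\Phi=\psi+\sigma$ with $\psi$ normal and $\sigma$ singular. Fix $m$, let
$C$ be the convex hull of $\{\phi_n:n\ge m\}$ and put
$d=\operatorname{dist}(\psi,C)$. By the separation theorem there is a
contraction $b\in\cN$ with $\operatorname{Re}(\phi_n-\psi)(b)\ge d$ for all
$n\ge m$. Taking the limit along $\cU$ gives $d\le\norm\sigma$.

Let $\rho\in C$ be a convex combination of $\phi_m,\dots,\phi_k$. By the lower
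$l^1$-estimate and the Hahn--Banach theorem there is a contraction $a\in\cN$
with $\phi_n(a)=-(1-\delta_m)$ for $m\le n\le k$ and $\phi_n(a)=1-\delta_m$ for
$n>k$. Thus
\[
2(1-\delta_m)=(\Phi-\rho)(a)\le\norm{\Phi-\rho}=\norm{\psi-\rho}+\norm\sigma .
\]
Taking the infimum over $\rho$, we get
$2(1-\delta_m)\le d+\norm\sigma\le2\norm\sigma$. As $m$ is arbitrary,
$\norm\sigma\ge1$. Since $\norm\psi+\norm\sigma=\norm\Phi\le1$, the lemma
follows.
\end{proof}

The second lemma and its proof are Takesaki's (\cite{Tak59},
\cite[III.3.8]{Tak}).

\begin{lemma}\label{tak}
If $\Phi\in\cN^*$ is singular, every nonzero projection $e\in\cN$ majorizes a
nonzero projection $p$ with $p\Phi=\Phi p=0$.
\end{lemma}

\begin{proof}
Write $\Phi$ as a linear combination of positive singular functionals and let
$\Psi$ be their sum. By \eqref{cs} it suffices to achieve $\Psi(p)=0$.
Choose a normal $\omega\ge0$ with $\omega(e)>\Psi(e)$, and a maximal family of
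pairwise orthogonal nonzero projections $q_i\le e$ with
$\Psi(q_i)\ge\omega(q_i)$. Their sum $q$ satisfies
$\Psi(q)\ge\sum\Psi(q_i)\ge\omega(q)$, so $p=e-q$ is nonzero. By maximality,
$\Psi(r)\le\omega(r)$ for all projections $r\le p$, and the spectral theorem
gives $0\le p\Psi p\le p\omega p$. Hence the singular functional $p\Psi p$ is
also normal, so it is zero.
\end{proof}

Given any sequence $(\phi_n)$ in $\cN_*$, bounded or not, call a projection
$p\in\cN$ \emph{negligible} for $(\phi_n)$ if
\[
\lim_{\cU}\bigl(\norm{p\phi_n}+\norm{\phi_np}\bigr)=0 .
\]
A finite sum of pairwise orthogonal negligible projections is negligible.

\begin{lemma}\label{hump}
Suppose that every nonzero projection of $\cN$ majorizes a nonzero projection
which is negligible for $(\phi_n)$. Then there are $n_1<n_2<\cdots$ and
pairwise orthogonal negligible projections $p_l$ such that
\[
\norm{\phi_{n_l}-p_l\phi_{n_l}p_l}<1/l\qquad(l=1,2,\dots).
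\]
\end{lemma}

\begin{proof}
Put $n_0=0$. Suppose that $n_k$ and $p_k$ have been chosen for $1\le k<l$, and
let $e=1-\sum_{k<l}p_k$. Since $e^\perp$ is negligible, there is $n_l>n_{l-1}$
with
\[
\norm{\phi_{n_l}-e\phi_{n_l}e}
\le\norm{e^\perp\phi_{n_l}}+\norm{\phi_{n_l}e^\perp}<1/l .
\]
Take a maximal family of pairwise orthogonal nonzero negligible projections
below $e$. By hypothesis its sum is $e$. Its finite partial sums are therefore
negligible projections increasing to $e$. By \eqref{cont} one of them, which we
call $p_l$, satisfies $\norm{\phi_{n_l}-p_l\phi_{n_l}p_l}<1/l$.
\end{proof}

\section{Proof of Theorem \ref{pert}}

We first recall the elementary inequalities
\begin{equation}\label{pyth}
\norm{p\phi}^2+\norm{p^\perp\phi}^2\le\norm\phi^2,\qquad
\norm{\phi p}^2+\norm{\phi p^\perp}^2\le\norm\phi^2
\end{equation}
for a functional $\phi$ and a projection $p$. To see the first, put
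$\alpha=\norm{p\phi}$ and $\beta=\norm{p^\perp\phi}$. For contractions $a,b$
the element $c=\alpha ap+\beta bp^\perp$ satisfies $cc^*\le\alpha^2+\beta^2$.
The supremum of $|\phi(c)|$ over $a,b$ is $\alpha^2+\beta^2$, which is
therefore at most $(\alpha^2+\beta^2)^{1/2}\norm\phi$. The second inequality
follows by taking adjoints.

Now we may assume that $\norm{\phi_n}=1$ for all $n$. Let $\Phi$ be the
weak$^*$ limit of $(\phi_n)$ along $\cU$. By Lemma~\ref{singular} it is
singular and has norm one. By Lemma~\ref{tak} every nonzero projection
majorizes a nonzero projection $p$ with $p\Phi=\Phi p=0$. For such $p$,
weak$^*$ lower semicontinuity of the norm gives
\[
\lim_\cU\norm{p^\perp\phi_n}\ge\norm{p^\perp\Phi}=1,\qquad
\lim_\cU\norm{\phi_np^\perp}\ge\norm{\Phi p^\perp}=1 .
\]
By \eqref{pyth}, $p$ is negligible. Lemma~\ref{hump} completes the proof.
\qed

\section{Proof of Theorem \ref{measure}}

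We begin with an observation. Suppose that $z_l\ne0$, that the $y_l$ are
pairwise orthogonal, and that $\eps_l=\norm{z_l-y_l}_1/\norm{z_l}_1\to0$. Then
\begin{equation}\label{asy}
\Bigl\|\sum\alpha_l\frac{z_l}{\norm{z_l}_1}\Bigr\|_1
\ge\sum|\alpha_l|\frac{\norm{y_l}_1}{\norm{z_l}_1}-\sum\eps_l|\alpha_l|
\ge\sum(1-2\eps_l)|\alpha_l| ,
\end{equation}
so a tail of $(z_l)$ spans $l^1$ asymptotically.

\medskip\noindent
(i)$\Rightarrow$(ii). Given a subsequence, pass to a further one and relabel,
so that $s_n=\chi_{]1/n,\infty[}(|x_n|)$ satisfies $\tau(s_n)\le2^{-n}$. Put
$u_n=x_ns_n$. Then $\norm{x_n-u_n}_1\le\tau(1)/n$. The right support of $u_n$
is $s_n$; let $t_n$ be its left support. The projections
$r_m=\bigvee_{n\ge m}(s_n\vee t_n)$ satisfy $\tau(r_m)\le2^{2-m}$.

Let $e$ be a nonzero projection. For $m$ large, $p=e\wedge r_m^\perp$ is
nonzero because $\tau(p)\ge\tau(e)-\tau(r_m)>0$. It is negligible for $(u_n)$
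because $pu_n=u_np=0$ for $n\ge m$. So Lemma~\ref{hump} applies to $(u_n)$, and
$y_l=p_lu_{n_l}p_l$ is as required.

\medskip\noindent
(ii)$\Rightarrow$(i). The right supports of the $y_l$ are pairwise orthogonal,
so their traces tend to $0$. Hence $y_l$, and with it $x_{n_l}$, tends to $0$
in measure. Thus every subsequence of $(x_n)$ has a further subsequence tending
to $0$ in measure, which gives (i).

\medskip\noindent
(ii)$\Rightarrow$(iv). Take $(x_{n_l})$ and $(y_l)$ as in (ii). Either
$(x_{n_l})$ has a norm null subsequence, or its norms are eventually bounded
away from $0$ and \eqref{asy} applies.

\medskip\noindent
(iv)$\Rightarrow$(iii) is immediate from the definitions.

\medskip\noindent
(iii)$\Rightarrow$(iv), and (iii)$\Rightarrow$(ii) for bounded sequences.
A norm null subsequence serves for (iv), and for (ii) with $y_l=0$. From a
subsequence spanning $l^1$ almost isometrically, Theorem~\ref{pert} extracts
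$(x_{n_l})$ and gives pairwise orthogonal $y_l$ with
$\norm{x_{n_l}-y_l}_1/\norm{x_{n_l}}_1\to0$. Now \eqref{asy} yields (iv). If
$(x_n)$ is bounded, then $\norm{x_{n_l}-y_l}_1\to0$, which is (ii).

\medskip\noindent
Finally, we vary the example of \cite[\S\,5, Rem.~2]{Pf}. In $L^1[0,1]$ let
$y_n=n2^n\chi_{]2^{-n},2^{1-n}]}$ and $x_n=1+y_n$. The $y_n$ are disjoint and
$\norm{x_n-y_n}_1/\norm{x_n}_1=1/(n+1)$, so (iv) and (iii) hold by \eqref{asy}.
Since $x_n\ge1$, condition (i) fails, and hence so does (ii).
\qed

\section{Two examples}

In \cite[\S\,6]{Pf} it is asked whether subsequences can be avoided in
Theorem~\ref{pert}, as they can in $L^1[0,1]$ by a theorem of Dor \cite{Dor}.
It is also asked whether, in the dual of a C$^*$-algebra, one can obtain errors
tending to $0$ with orthogonal positive elements of the algebra in place of the
projections. Both answers are negative.

\medskip\noindent
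1. For $d\ge5$ let $H_d=\{z\in\mathbb C^d:\sum z_i=0\}$, and let
$\cN=\bigoplus_dB(H_d)$. Its predual is the $l^1$-sum of the trace classes of
the $H_d$. For $1\le i\le d$ let $\phi_{d,i}$ be the rank one projection onto
the component in $H_d$ of the $i$-th basis vector of $\mathbb C^d$. In the
trace class of $\mathbb C^d$ it has distance $2/\sqrt d$ from the $i$-th
diagonal matrix unit. Therefore
\[
\Bigl\|\sum\alpha_{d,i}\phi_{d,i}\Bigr\|
\ge\sum\bigl(1-2/\sqrt d\,\bigr)|\alpha_{d,i}| ,
\]
and the $\phi_{d,i}$, ordered lexicographically, span $l^1$ asymptotically.
Let $\tilde\phi_{d,i}\in\cN_*$ be pairwise orthogonal. Since $\dim H_d=d-1$,
for each $d$ there is $i$ such that the right support of $\tilde\phi_{d,i}$ has
zero component in $B(H_d)$. For this $i$ we have
$\norm{\phi_{d,i}-\tilde\phi_{d,i}}\ge1$. So a subsequence is needed in
Theorem~\ref{pert}, even when $\cN$ has a finite faithful normal trace.

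\medskip\noindent
2. Let $A=C[0,1]$ and let $\phi_m$ be the uniform probability on the odd
multiples of $2^{-m}$ in $[0,1]$. These measures have disjoint supports, so
they span $l^1$ isometrically, and they converge weak$^*$ to Lebesgue measure.
Let $a_n\in A$ be pairwise orthogonal, positive and of norm one, let $b_n\in A$
be arbitrary, and let $m_1<m_2<\cdots$. For $n>1$ the functional
$b_n\phi_{m_n}a_n$ vanishes at $a_1$. Hence
\[
\norm{\phi_{m_n}-b_n\phi_{m_n}a_n}\ge\phi_{m_n}(a_1)\to\int_0^1a_1(t)\,dt>0 .
\]

\end{document}
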